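\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=7em]{geometry}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rmJ}{\mathrm{J}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\GL}[1]{\mathrm{GL}_{#1}}
\newcommand{\SL}[1]{\mathrm{SL}_{#1}}
\newcommand{\Sp}[1]{\mathrm{Sp}_{#1}}
\newcommand{\tSp}[1]{\widetilde{\mathrm{Sp}}_{#1}}
\newcommand{\tGamma}{\widetilde{\Gamma}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\tr}{\operatorname{tr}}
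\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\begin{document}

\title[Convergence of formal Fourier Jacobi expansions]
{A short proof of convergence \\ for formal Fourier Jacobi expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Raum's theorem on the modularity of formal
Fourier Jacobi expansions of degree~$2$, for all weights and types.  It consists
of one inequality for the Fourier coefficients of Jacobi forms and an induction
on the index.  No reduction to cusp forms, to scalar valued forms, or to
integral weight is needed.  The argument extends to every degree.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sec:introduction}

A Siegel modular form of degree~$2$ can be expanded as a series
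$\sum_m \phi_m(\tau, z)\, q^{\prime\, m}$.  In the scalar valued case of even
weight, this series has two evident properties:
\begin{enumerate}[(i)]
\item Each $\phi_m$ is a Jacobi form of index~$m$.
\item The Fourier coefficient $c(\phi_m; n, r)$ is symmetric in $n$ and $m$.
\end{enumerate}
A formal series with these properties is called a formal Fourier Jacobi
expansion.  Ibukiyama, Poor, and Yuen~\cite{IPY13} asked whether series of this
kind converge automatically.  Raum~\cite{Ra13} showed that they do, in every
weight and type, and deduced Kudla's modularity conjecture for special cycles of
codimension~$2$.  The purpose of this note is to prove his convergence theorem
by a direct estimate.

\subsection{Siegel modular forms}

Fix $k \in \frac12 \ZZ$, an integer $l \ge 0$, and a finite dimensional
representation $(\rho, V_\rho)$ of the metaplectic group $\tSp{2}(\ZZ)$.  As
in~\cite{Ra13}, the kernel of $\rho$ is required to have finite index.  Let
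$(\sigma_l, V_l)$ be the $l$th symmetric power representation of $\GL{2}(\CC)$,
and let $\rmJ_{k,m}(\sigma_l \otimes \rho)$ be the associated space of Jacobi
forms of index~$m$.  Put $S = \smat{0}{1}{1}{0}$ and
$\rot(S) = \smat{S}{0}{0}{S}$.  The definitions, including the meaning
of~\eqref{eq:symmetry} in half integral weight, are recalled in
Sections~\ref{sec:siegel} and~\ref{sec:jacobi}.

\begin{theorem}[Raum~\cite{Ra13}]
\label{thm:main}
Let $\phi_m \in \rmJ_{k,m}(\sigma_l \otimes \rho)$, $0 \le m \in \QQ$, be Jacobi
forms such that
\begin{gather}
\label{eq:symmetry}
  c(\phi_m; n, r)
  =
  (\det{}^k \otimes \sigma_l)^{-1}(S)\, \rho^{-1}(\rot(S))\, c(\phi_n; m, r)
\end{gather}
for all $0 \le m, n \in \QQ$ and $r \in \QQ$.  Then
$\sum_m \phi_m(\tau, z)\, q^{\prime\, m}$ converges absolutely and locally
uniformly on the Siegel upper half space.  Its sum is a Siegel modular form of
weight $\det^k \otimes\, \sigma_l$ and type~$\rho$.
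\end{theorem}

The idea of the proof is this.  Fix a small $\eps > 0$ and consider the numbers
\begin{gather}
\label{eq:terms}
  |c(\phi_m; n, r)|\, e^{-5 \eps (n + m)}
  \text{.}
\end{gather}
For any nonzero Jacobi form of large index~$m$, the largest of them has $n < m$.
This follows from Proposition~\ref{prop:estimate}.  By~\eqref{eq:symmetry}, that
largest number already occurs for the smaller index~$n$.  Hence the
numbers~\eqref{eq:terms} are bounded, and since $\eps$ is arbitrary, the series
converges everywhere.

Besides Fourier expansions of periodic holomorphic functions, we use two
classical facts: the standard fundamental domain of $\SL{2}(\ZZ)$, and the
standard generators of $\Sp{2}(\ZZ)$.

\subsection{Earlier proofs}

Aoki~\cite{Ao00} treated the scalar valued case of level one; see
also~\cite{IPY13}.  He bounded the dimension of the space of formal expansions
from above, and the bound turns out to be attained by Siegel modular forms.  We
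borrow his observation that the coefficients of $\phi_m$ with $n < m$ are
supplied by the symmetry, and that they determine $\phi_m$ if $m$ is large.
Proposition~\ref{prop:estimate} is a quantitative form of the latter statement.

Raum's proof combines asymptotic dimension formulas with a regularity theorem
for meromorphic functions.  Bruinier~\cite{Br15} independently reduced the
vector valued case to Aoki's theorem.  He too obtains a meromorphic modular form
first and then excludes poles.  In higher degree, Bruinier and Raum~\cite{BR15}
start by showing that formal expansions are algebraic over the ring of modular
forms.  Raum's recent work on Hermitian modular forms~\cite{Ra26} also passes
through algebraicity.  For paramodular groups see~\cite{AIP24}, and for
approaches through algebraic geometry see~\cite{BR24, Fl24, Fa25}.

Closest to this note is the work of Pollack~\cite{Po24, Po26}.  The strategy of
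bounding Fourier coefficients inductively is his.  So is the use, for this
purpose, of a comparison in both directions between the coefficients and the
supremum on a Siegel set, in which the tail of the Fourier series is absorbed.
He calls the outcome a quantitative Sturm bound; estimates of this kind go back
to Hecke and Siegel.  Pollack treats cuspidal series first.  He normalizes the
coefficient of each positive definite index~$T$, applies reduction theory
to~$T$, and inducts over ranges of $\det T$, keeping track of a loss at each
step.  The passage to non-cuspidal series is a separate argument in~\cite{Po26},
based on the Koecher principle.

Our contribution is to measure the coefficients by~\eqref{eq:terms}, that is, to
ask only for subexponential growth in $\tr T$.  This removes most of those
steps.  Singular indices play no special role, so cuspidality is irrelevant.  A
single transposition replaces the reduction theory of indices.  The induction
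step loses nothing.  Finally, the factor of automorphy is needed only on one
compact set, so that weight and type affect nothing but a constant.

\subsection{Special cycles}

Consider Kudla's generating function~\cite{Ku97} for special cycles of
codimension~$2$ on an orthogonal Shimura variety over~$\QQ$.  Zhang~\cite{Zh09}
showed that every linear functional on the Chow group maps it to a formal
Fourier Jacobi expansion.  Theorem~\ref{thm:main} then yields its modularity.
This application, and the one to computing Siegel modular forms, are worked out
in~\cite{Ra13}, and we do not repeat them.

\subsection{Final remarks}

Pollack's method covers many more groups than we consider, and it gives
polynomial growth directly.  Ours gives just the growth that convergence
requires.

Sections~\ref{sec:notation} and~\ref{sec:siegel} set up conventions.  The
estimate for Jacobi forms is proved in Section~\ref{sec:jacobi}, and
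Theorem~\ref{thm:main} in Section~\ref{sec:formal}.
Section~\ref{sec:higher-degree}, on which nothing else depends, carries the
proof over to arbitrary degree.

\section{Notation}
\label{sec:notation}

Points of the Siegel upper half space $\HS^{(2)}$ and their imaginary parts are
written as
\begin{gather*}
  Z = \begin{pmatrix} \tau & z \\ z & \tau' \end{pmatrix}
  \text{,}\qquad
  \Im Z = \begin{pmatrix} y & v \\ v & y' \end{pmatrix}
  \text{.}
\end{gather*}
For rational $n, r, m$ we put
$q^n \zeta^r q^{\prime\, m} = \exp(2 \pi i (n \tau + r z + m \tau'))$.  This
equals $\exp(2 \pi i \tr(TZ))$ with $T = \smat{n}{r/2}{r/2}{m}$.  Inequalities
between real symmetric matrices are meant in the sense of quadratic forms.  The
group $\Sp{g}(\ZZ)$ consists of matrices of size $2g$, and
$\rot(U) = \smat{U}{0}{0}{(U^{-1})^\T}$ for $U \in \GL{g}(\ZZ)$.

The data $k$, $l$, $\rho$ are fixed, and all constants may depend on them.

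\section{Siegel modular forms}
\label{sec:siegel}

An element $\gamma$ of $\tSp{2}(\ZZ)$ is a matrix
$\smat{A}{B}{C}{D} \in \Sp{2}(\ZZ)$ together with a holomorphic square root
$\omega(Z)$ of $\det(CZ + D)$.  It acts by $\gamma Z = (AZ + B)(CZ + D)^{-1}$.
Set $V = V_l \otimes V_\rho$ and
\begin{gather*}
  j(\gamma, Z) = \omega(Z)^{2k}\, \sigma_l(CZ + D) \otimes \rho(\gamma)
  \text{,}\qquad
  (\Phi | \gamma)(Z) = j(\gamma, Z)^{-1}\, \Phi(\gamma Z)
  \text{.}
\end{gather*}
Then $j$ is a cocycle, and $|$ is a right action on functions
$\Phi : \HS^{(2)} \to V$.  The invariant holomorphic functions are the Siegel
modular forms of weight $\det^k \otimes\, \sigma_l$ and type~$\rho$.

Let $\tS \in \tSp{2}(\ZZ)$ be either lift of $\rot(S)$.  It interchanges $\tau$
and $\tau'$.  The operator $R = j(\tS, Z)^{-1}$ does not depend on $Z$, and it
is the operator meant in~\eqref{eq:symmetry}.  Since $\tS^4 = 1$, we have
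$R^4 = 1$.  Averaging any norm over the powers of $R$, we obtain a norm
$|\cdot|$ on $V$ that is preserved by~$R$.  We fix this norm, and we denote the
operator norm by the same symbol.  Condition~\eqref{eq:symmetry} then implies
\begin{gather}
\label{eq:norm-symmetry}
  |c(\phi_m; n, r)| = |c(\phi_n; m, r)|
  \text{.}
\end{gather}

\section{Jacobi forms}
\label{sec:jacobi}

The Jacobi group $\Gamma^\rmJ \subset \Sp{2}(\ZZ)$ is generated by the following
elements.
\begin{enumerate}[(a)]
\item The translations $Z \mapsto Z + B$, with $B$ integral and symmetric.
\item The matrices $\smat{a}{b}{c}{d} \in \SL{2}(\ZZ)$, embedded in the first
and third rows and columns.  They map $(\tau, z)$ to
$\big( \frac{a\tau + b}{c\tau + d}, \frac{z}{c\tau + d} \big)$, and
$CZ + D = \smat{c\tau + d}{cz}{0}{1}$.
\item The matrices $\rot \smat{1}{0}{\lambda}{1}$, $\lambda \in \ZZ$.  They map
$(\tau, z)$ to $(\tau, z + \lambda \tau)$.
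\end{enumerate}
Let $\tGamma^\rmJ$ be its preimage in $\tSp{2}(\ZZ)$.  The generators show that
$\tGamma^\rmJ$ acts on the space $\HS^\rmJ = \HS^{(1)} \times \CC$ of pairs
$(\tau, z)$, and that $j(\gamma, Z) = j(\gamma; \tau, z)$ is independent of
$\tau'$ for $\gamma \in \tGamma^\rmJ$.  Moreover, the function
\begin{gather*}
  t(Z) = \det(\Im Z) / y = y' - v^2 / y
\end{gather*}
is invariant under $\tGamma^\rmJ$.  Indeed, (a) and (c) preserve $\det(\Im Z)$
and $y$, and (b) divides both by $|c\tau + d|^2$.

\begin{definition}
\label{def:jacobi}
For $0 \le m \in \QQ$, the space $\rmJ_{k,m}(\sigma_l \otimes \rho)$ consists of
the holomorphic functions $\phi : \HS^\rmJ \to V$ such that
\begin{enumerate}[(i)]
\item $(\phi\, q^{\prime\, m}) | \gamma = \phi\, q^{\prime\, m}$ for all
$\gamma \in \tGamma^\rmJ$, and
\item the Fourier expansion $\phi = \sum c(\phi; n, r)\, q^n \zeta^r$ contains
only terms with $n \ge 0$ and $r^2 \le 4nm$.
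\end{enumerate}
\end{definition}

Written out, (i) is the usual transformation law, and (ii) is the usual
condition at infinity; compare~\cite{EZ85} and~\cite[Section~4]{Ra13}.

Let $N$ be the order of the image of $\rho$.  By (i), $\phi\, q^{\prime\, m}$
has period $N$ in each of $\tau$, $z$, and~$\tau'$.  From now on we may
therefore assume that $n, r, m \in \frac1N \ZZ$.  The Fourier series of $\phi$
is a Laurent series in $q^{1/N}$ and $\zeta^{1/N}$, so it converges absolutely
on $\HS^\rmJ$.  Write $I(m)$ for the set of pairs $(n, r)$ allowed by~(ii).
They satisfy $|r| \le n + m$, so that each $n$ occurs in at most
$1 + 2N(n + m)$ of them.  Hence for every $\eps > 0$ there is a constant
$A_\eps$ with
\begin{gather}
\label{eq:count}
  \sum_{(n, r) \in I(m)} e^{-\eps n} \le A_\eps\, (1 + m)
  \qquad\text{for all $m$.}
\end{gather}

For a Jacobi form $\phi$ of index $m$, set
\begin{gather*}
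  \phi^*(\tau, z) = |\phi(\tau, z)|\, e^{-2\pi m v^2 / y}
  \text{.}
\end{gather*}
This function is controlled, uniformly in the index, by its values on
\begin{gather*}
  \cF
  =
  \big\{ (\tau, z) \in \HS^\rmJ \,:\, y \ge \tfrac12,\ |v / y| \le \tfrac12 \big\}
  \text{.}
\end{gather*}

\begin{lemma}
\label{la:compact}
For every compact set $K \subset \HS^\rmJ$ there is a constant $C_K$ such that
$\sup_K \phi^* \le C_K \sup_\cF \phi^*$ for all $m$ and all
$\phi \in \rmJ_{k,m}(\sigma_l \otimes \rho)$.
\end{lemma}

\begin{proof}
We have $\phi^* = |\phi\, q^{\prime\, m}|\, e^{2\pi m\, t(Z)}$.  The invariance
of $\phi\, q^{\prime\, m}$ and of $t$ gives
\begin{gather*}
  \phi^*(\tau, z)
  \le
  |j(\gamma; \tau, z)^{-1}|\; \phi^*(\gamma(\tau, z))
  \qquad (\gamma \in \tGamma^\rmJ)
  \text{.}
\end{gather*}
The first factor on the right is continuous and does not involve $m$ or $\phi$.
So it is enough to show that finitely many $\gamma$ suffice to move every point
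of $K$ into~$\cF$.

Each point is moved into the open set $y > \frac12$ by an element of type~(b),
because $y \ge \sqrt{3}/2$ on the fundamental domain of $\SL{2}(\ZZ)$.  By
compactness, finitely many such elements suffice for~$K$.  On the corresponding
images of $K$, the ratio $v / y$ is bounded.  An element of type~(c) fixes $y$
and adds $\lambda$ to $v / y$, so finitely many of them suffice to reach~$\cF$.
\end{proof}

Given $\eps > 0$, define
\begin{gather*}
  \|\phi\|_\eps = \sup_{n, r}\, |c(\phi; n, r)|\, e^{-5 \eps n}
  \text{.}
\end{gather*}
This is finite, since the Fourier series converges absolutely at
$(\tau, z) = (5 i \eps / 2\pi, 0)$.

\begin{proposition}
\label{prop:estimate}
Let $0 < \eps \le \frac14$.  There is a constant $C_\eps$ such that
\begin{gather*}
  |c(\phi; n, r)|
  \le
  C_\eps\, (1 + m)\, e^{\eps n + 3 \eps m}\, \|\phi\|_\eps
\end{gather*}
for all $m$, all $\phi \in \rmJ_{k,m}(\sigma_l \otimes \rho)$, and all
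$(n, r) \in I(m)$.
\end{proposition}

\begin{proof}
We first bound $\phi^*$ at a point $(\tau, z) \in \cF$.  Put $\alpha = v / y$.
For $(n, r) \in I(m)$, the polynomial $Q_{n,r}(x) = n + r x + m x^2$ is
nonnegative on~$\RR$.  As $|\alpha| \le \frac12$, it follows that
\begin{gather}
\label{eq:parallelogram}
  2\, Q_{n,r}(\alpha)
  =
  n + Q_{n,r}(2\alpha) - 2 m \alpha^2
  \ge
  n - \tfrac12 m
  \text{.}
\end{gather}
Since $2\pi y \ge \pi \ge 12 \eps$ and $Q_{n,r}(\alpha) \ge 0$, we get
\begin{gather*}
  |q^n \zeta^r|\, e^{-2\pi m v^2 / y}
  =
  e^{-2\pi y\, Q_{n,r}(\alpha)}
  \le
  e^{-12 \eps\, Q_{n,r}(\alpha)}
  \le
  e^{-6 \eps n + 3 \eps m}
  \text{.}
\end{gather*}
Multiply by $|c(\phi; n, r)| \le e^{5 \eps n} \|\phi\|_\eps$ and sum over
$I(m)$.  By~\eqref{eq:count}, this gives
\begin{gather}
\label{eq:sup}
  \sup_\cF \phi^* \le A_\eps\, (1 + m)\, e^{3 \eps m}\, \|\phi\|_\eps
  \text{.}
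\end{gather}

Now $c(\phi; n, r)$ is the mean value of $\phi\, q^{-n} \zeta^{-r}$ over the
compact set
\begin{gather*}
  K = \big\{ (x + i \eps / 2\pi,\, u) \,:\, 0 \le x, u \le N \big\}
  \text{,}
\end{gather*}
on which $|\phi| = \phi^*$ and $|q^{-n} \zeta^{-r}| = e^{\eps n}$.  Thus
$|c(\phi; n, r)| \le e^{\eps n} \sup_K \phi^*$.  By Lemma~\ref{la:compact}
and~\eqref{eq:sup}, the assertion holds with $C_\eps = C_K A_\eps$.
\end{proof}

\section{Formal Fourier Jacobi expansions}
\label{sec:formal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Growth.}  Fix $0 < \eps \le \frac14$, and put
\begin{gather*}
  b(n, r, m) = |c(\phi_m; n, r)|\, e^{-5 \eps (n + m)}
  \text{,}\qquad
  \mu_m = \sup_{n, r}\, b(n, r, m) = e^{-5 \eps m}\, \|\phi_m\|_\eps < \infty
  \text{.}
\end{gather*}
Choose $m_0 > 0$ such that $C_\eps (1 + m)\, e^{-\eps m} \le \frac12$ for all
$m > m_0$, and consider such an~$m$.  If $n \ge m$, then
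Proposition~\ref{prop:estimate} gives
\begin{gather*}
  b(n, r, m)
  \le
  C_\eps\, (1 + m)\, e^{-4 \eps n + 3 \eps m}\, \mu_m
  \le
  \tfrac12\, \mu_m
  \text{.}
\end{gather*}
If $n < m$, then the symmetry~\eqref{eq:norm-symmetry} gives
\begin{gather*}
  b(n, r, m) = b(m, r, n) \le \mu_n
  \text{.}
\end{gather*}
Because $\mu_m$ is finite, the two cases together show that
$\mu_m \le \max_{n < m} \mu_n$.  By induction on the integer $Nm$, every $\mu_m$
is at most $M_\eps = \max_{n \le m_0} \mu_n$.  That is,
\begin{gather}
\label{eq:growth}
  |c(\phi_m; n, r)| \le M_\eps\, e^{5 \eps (n + m)}
  \qquad\text{for all $n$, $r$, $m$.}
\end{gather}

\emph{Convergence.}  Suppose that $\Im Z \ge \eps I_2$.  For $(n, r) \in I(m)$
we have $T \ge 0$, hence $\tr(T \Im Z) \ge \eps (n + m)$ and
$|q^n \zeta^r q^{\prime\, m}| \le e^{-6 \eps (n + m)}$.  By~\eqref{eq:growth}
and~\eqref{eq:count}, the series
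\begin{gather*}
  \Phi(Z)
  =
  \sum_m \sum_{(n, r) \in I(m)} c(\phi_m; n, r)\, q^n \zeta^r q^{\prime\, m}
\end{gather*}
is dominated by
\begin{gather*}
  M_\eps \sum_m \sum_{(n, r) \in I(m)} e^{-\eps (n + m)}
  \le
  M_\eps A_\eps \sum_m (1 + m)\, e^{-\eps m}
  <
  \infty
  \text{.}
\end{gather*}
As $\eps$ can be arbitrarily small, $\Phi = \sum_m \phi_m\, q^{\prime\, m}$
converges absolutely and locally uniformly on $\HS^{(2)}$.  In particular, it is
holomorphic.

\emph{Modularity.}  The function $\Phi$ is invariant under $\tGamma^\rmJ$,
because every $\phi_m\, q^{\prime\, m}$ is.  It is invariant under $\tS$,
because by~\eqref{eq:symmetry}
\begin{gather*}
  \Phi | \tS
  =
  \sum_{n, r, m} R\, c(\phi_n; m, r)\, q^n \zeta^r q^{\prime\, m}
  =
  \Phi
  \text{.}
\end{gather*}
Recall that $\Sp{g}(\ZZ)$ is generated by the translations and
$J_g = \smat{0}{-I_g}{I_g}{0}$; see~\cite[Section~3]{Kl90}.  If
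$\iota \in \Gamma^\rmJ$ is the element of type~(b) given by
$\smat{0}{-1}{1}{0}$, then $J_2 = \iota \rot(S)\, \iota \rot(S)$.  So
$\Gamma^\rmJ$ and $\rot(S)$ generate $\Sp{2}(\ZZ)$.  Since $\tGamma^\rmJ$
contains the kernel of the covering map, $\Phi$ is invariant under all of
$\tSp{2}(\ZZ)$.
\end{proof}

\section{Expansions of higher degree}
\label{sec:higher-degree}

Let $g = h + 1 \ge 2$.  Define $j$ and $|$ as in Section~\ref{sec:siegel}, using
$k \in \frac12 \ZZ$, a finite dimensional holomorphic representation $\sigma$ of
$\GL{g}(\CC)$ in place of $\sigma_l$, and a finite dimensional representation
$\rho$ of $\tSp{g}(\ZZ)$ with finite image.  Write
\begin{gather*}
  Z = \begin{pmatrix} \tau & z \\ z^\T & \tau' \end{pmatrix}
  \text{,}\qquad
  T = \begin{pmatrix} n & r/2 \\ r^\T/2 & m \end{pmatrix}
  \text{,}
\end{gather*}
where $\tau$ and $n$ have size $h \times h$, and let $y = \Im \tau$ and
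$v = \Im z$.  The Jacobi group is now generated by the translations, the
embedded group $\Sp{h}(\ZZ)$, and the matrices
$\rot \smat{I_h}{0}{\lambda^\T}{1}$, $\lambda \in \ZZ^h$.  Jacobi forms are
defined as in Definition~\ref{def:jacobi}, with the condition $T \ge 0$ in~(ii).
For trivial $\sigma$, the next statement is the cogenus~$1$ case of the theorem
of Bruinier and Raum~\cite{BR15}; see also~\cite{Po26}.

\begin{theorem}
Let $\phi_m$, $0 \le m \in \QQ$, be Jacobi forms of index $m$ on
$\HS^{(h)} \times \CC^h$, and write $c(T) = c(\phi_m; n, r)$.  Assume that
$c(P^\T T P) = j(\widetilde{P}, Z)^{-1}\, c(T)$ for all $T$, all permutation
matrices $P$, and all lifts $\widetilde{P}$ of $\rot(P)$.  Then
$\sum_m \phi_m\, q^{\prime\, m}$ converges absolutely and locally uniformly to a
Siegel modular form of degree~$g$, weight $\det^k \otimes\, \sigma$, and
type~$\rho$.
\end{theorem}

\begin{proof}
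The operators $j(\widetilde{P}, Z)$ are constant and form a finite group.  Fix a
norm that they preserve.  By Siegel's reduction theory~\cite[Section~3]{Kl90},
there is $\delta > 0$ such that every $\Sp{h}(\ZZ)$-orbit in $\HS^{(h)}$ meets
the open set $y > \delta I_h$.  Put $\alpha = y^{-1} v$ and
\begin{gather*}
  \phi^* = |\phi|\, e^{-2\pi m\, v^\T y^{-1} v}
  \text{,}\qquad
  \cF
  =
  \big\{ (\tau, z) \,:\, y \ge \delta I_h,\ \alpha \in [-\tfrac12, \tfrac12]^h \big\}
  \text{.}
\end{gather*}
Lemma~\ref{la:compact} holds with the same proof, using
$t(Z) = \det(\Im Z) / \det y = y' - v^\T y^{-1} v$.

Let $0 < \eps \le \delta / 2$ and
$\|\phi\|_\eps = \sup |c(\phi; n, r)|\, e^{-5 \eps \tr n}$.  The term of index
$T$ contributes at most $|c(\phi; n, r)|\, e^{-2\pi \tr(yQ)}$ to $\phi^*$, where
$Q = (I_h \;\, \alpha)\, T\, (I_h \;\, \alpha)^\T \ge 0$.
Inequality~\eqref{eq:parallelogram} applies to each diagonal entry
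$Q_{ii} = n_{ii} + r_i \alpha_i + m \alpha_i^2$, so on $\cF$ we have
\begin{gather*}
  2\pi \tr(yQ) \ge 12 \eps \tr Q \ge 6 \eps \tr n - 3 \eps h m
  \text{.}
\end{gather*}
The indices $T$ lie in a fixed lattice and satisfy
$2|T_{ij}| \le T_{ii} + T_{jj}$.  Therefore $\sum_{n, r} e^{-\eps \tr n}$ is at
most a constant times $(1 + m)^h$.  Taking mean values over
$y = (\eps / 2\pi) I_h$, $v = 0$, as in Proposition~\ref{prop:estimate}, we find
\begin{gather*}
  |c(\phi; n, r)|
  \le
  C_\eps\, (1 + m)^h\, e^{\eps \tr n + 3 \eps h m}\, \|\phi\|_\eps
  \text{.}
\end{gather*}

Set $b(T) = |c(T)|\, e^{-5 \eps \tr T}$, and let $\mu_m < \infty$ be the
supremum of $b(T)$ over all $T$ with last diagonal entry~$m$.  If
$\tr n \ge hm$, then $b(T) \le C_\eps (1 + m)^h e^{-\eps h m} \mu_m$, which is
at most $\frac12 \mu_m$ for large~$m$.  If $\tr n < hm$, then $n_{ii} < m$ for
some $i$, and the transposition of $i$ and $g$ gives $b(T) \le \mu_{n_{ii}}$.
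As in Section~\ref{sec:formal}, it follows that $b$ is bounded, and that the
series converges absolutely and uniformly on $\Im Z \ge \eps I_g$.

The sum is invariant under $\tGamma^\rmJ$ and all $\widetilde{P}$.  These
generate $\tSp{g}(\ZZ)$: the Jacobi group contains the translations and the
element $\iota$ that acts by $\smat{0}{-1}{1}{0}$ on the coordinates $1$ and
$g + 1$, and $J_g$ is a product of $g$ conjugates of $\iota$ by matrices
$\rot(P)$.
\end{proof}

\end{document}
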